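# Binary MDS Array Codes with Exactly Weak-Optimal Repair and Almost Polynomial Sub-packetization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou, Han, Lee, Hu and Li constructed binary MDS array codes whose repair bandwidth, from a specific set of $d$ helpers, is within a factor $1+1/d$ of the cut-set bound. Later constructions meet the bound exactly. For a fixed number of parities, all these codes have sub-packetization exponential in the length $n$. We show that $n^{O(\log\log n)}$ bits per node suffice for every $k<d\le n-2$. Every node is repaired exactly at the cut-set bound, and helpers read only the bits they send. The condition $d\le n-2$ is sharp.

## 1. Background and results

Logarithms are to base 2. An $(n,k,\ell)$ *MDS array code* over $\mathbb F_q$, with $r=n-k$ parities, is a set

$$\Big\{(c_1,\dots,c_n)\in(\mathbb F_q^{\ell})^n:\ \sum_j H_jc_j=0\Big\},\qquad H_j\in\mathbb F_q^{r\ell\times\ell},$$

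where any $r$ of the blocks $H_j$ form an invertible matrix. Node $j$ stores $c_j$, and $\ell$ is the *sub-packetization*. The code is *binary* if $q=2$.

Put $s=d-k+1$. Repairing a node from $d$ helpers requires downloading at least $d\ell/s$ symbols. This is the cut-set bound [2]. Following [1], repair is *weak-optimal* if each node has a specific set of $d$ helpers for which the bound is met.

We obtain a stronger property. A code has *uniform-access repair of degree $d$* if, for each node $i$, there are a set $D_i$ of $d$ other nodes and a set $X_i$ of $\ell/s$ rows such that $c_i$ is a linear function of $(c_j|_{X_i})_{j\in D_i}$. Such repair is weak-optimal. It also has *optimal access*: helpers read only the symbols they send.

### Previous results

The main theorem of [1] gives binary codes with $r\ge3$, $d=k+\lfloor (r-1)/2\rfloor$, and bandwidth less than $1+1/d$ times the cut-set bound. Binary codes meeting the bound exactly followed in [3, 4]. The table compares [1] with the best results known to us for fixed $r$ and growing $n$.

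| Source | Sub-packetization | Repair |
|---|---|---|
| [1], binary, $r$ odd | $(p-1)s^{k-2}$, $p$ a suitable prime | within $1+1/d$, information nodes only |
| [1], binary, $r$ even | $(p-1)s^{d-1}$ | within $1+1/d$ |
| Hou–Lee–Han [5] | $s^{\lceil n/(s\eta)\rceil}$, $\eta=\lfloor\frac{r-1}{s-1}\rfloor$ | optimal access, specific helpers |
| Li–Wang–Hu–Ye [6] | $s^{\lceil n/(s+1)\rceil}$ | optimal bandwidth, any helpers |
| Ma–Sun–Liu–Zhou [7], binary | $ms^{\lceil n/s\rceil}$ | optimal access, some helpers designated |
| [7], binary, $r=2s$, $(s+1)\mid n$ | $ms^{n/(s+1)}$ | optimal bandwidth |

Here $m$ is the sub-packetization of a binary base code. Every entry is $2^{\Omega(n)}$ for fixed $r$.

Smaller sub-packetization is known in two other settings. One allows a factor $1+\varepsilon$ above the cut-set bound for a fixed $\varepsilon>0$ [8, 9]. The other requires $k/s$ to be bounded [10], which excludes fixed $r$ and growing $n$.

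Alrabiah and Guruswami [11] proved that linear repair at the cut-set bound with $d=n-1$ forces $\ell\ge e^{(k-1)(r-1)/(2r^2)}$. By puncturing, the same bound with $s$ in place of $r$ holds if *every* set of $d$ helpers must work.

### New results

**Theorem 1.** Let $1\le k<d\le n-2$ and $r=n-k$. There is an integer $\ell$ with

$$\log \ell=O(r^{19}\log n\,\log\log n),$$

where the implied constant is absolute, such that the following hold.

1. For every prime power $q>\binom nr+n$, there is an $(n,k,\ell)$ MDS array code over $\mathbb F_q$ with uniform-access repair of degree $d$.
2. There is a binary $(n,k,L)$ MDS array code with uniform-access repair of degree $d$, where $L=\lceil r\log n\rceil\,\ell$. It can be constructed deterministically in time polynomial in $L$ and $n^r$.

In particular, $L=n^{O(\log\log n)}$ for fixed $r$.

Theorem 1 covers all the parameters of [1]. It makes the bandwidth exactly optimal for all nodes, and it reduces the sub-packetization from exponential to almost polynomial. To our knowledge, these are the first codes over any field that meet the cut-set bound with $d>k$, fixed $r$ and subexponential sub-packetization. For large $n$, the bound is smaller than every entry in the table whenever $r\le n^{1/21}$.

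By [11], the theorem cannot extend to $d=n-1$ or to arbitrary helper sets. For fixed $r$, our value of $\log\ell$ is also optimal among uniform-access codes up to a factor $O(\log\log n)$:

**Proposition 2.** Uniform-access repair of degree $d>k$ requires $\ell\ge \dfrac{(s-1)n}{sr}$.

The improvement is asymptotic. The constants are large, and we claim no gain at practical lengths or in the number of XORs.

### Outline

We label every symbol and every parity check by a set of nodes. A check may involve a symbol only if the check's label is contained in the symbol's label. Node $i$ is repaired using the checks whose labels contain $i$. The MDS and repair properties then reduce to the existence of perfect matchings.

The labels come from a small set that behaves like the cube $\mathbb Z_M^n$ up to errors of $\pm1$. Tolerating these errors costs each repair a small fraction of its equations. We remove the same number of unknowns from a node that is not a helper, which is where $d\le n-2$ is used. An integration identity makes all these corrections compatible with the MDS property.

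## 2. Two lemmas

The first lemma adapts the construction of Ruzsa–Szemerédi graphs by Fischer et al. [12]. These graphs are also viewed as relaxed hypercubes in [13].

**Lemma 3 (approximate cube).** Let $n,M,t\ge2$ be integers, $\lambda=\lceil\log n\rceil$ and $C=t(M+1)$. There are a set $\Omega$ of size $(tM^2\lambda)^{6C^2\lambda}$ and maps $x_1,\dots,x_n:\Omega\to\mathbb Z_M$ with the following property. For every $A\subseteq[n]$ with $|A|\le t$, the set $\Omega$ can be partitioned into *$A$-blocks* such that:

- (a) on each block, $(x_i)_{i\in A}$ is a bijection onto $\mathbb Z_M^A$;
- (b) if $\omega,\omega'$ lie in the same block and $i\notin A$, then $x_i(\omega)-x_i(\omega')\in\{-1,0,1\}$.

*Proof.* Put $w=C\lambda$ and $Q=6C$. A word of $[Q]^w$ agrees in at least $\lambda$ positions with at most

$$\binom w\lambda Q^{w-\lambda}\le (eC/Q)^\lambda Q^w\le 2^{-\lambda}Q^w$$

words. A greedy choice therefore gives $n$ words, any two of which agree in fewer than $\lambda$ positions. Their graphs are sets $U_1,\dots,U_n\subseteq[w]\times[Q]$ of size $w$, with pairwise intersections smaller than $\lambda$.

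Put $W=tM\lambda$ and $\Omega=(\mathbb Z_{MW})^{[w]\times[Q]}$. Define

$$y_i(\omega)=\sum_{u\in U_i}\omega_u\in\mathbb Z_{MW},\qquad x_i(\omega)=\lfloor y_i(\omega)/W\rfloor,$$

using representatives in $\{0,\dots,MW-1\}$.

Fix $A$. Since $w-t\lambda=W$, for each $a\in A$ we can choose $V_a\subseteq U_a$ of size $W$ that is disjoint from $U_{a'}$ for all other $a'\in A$. For each $\omega_0$ with $x_a(\omega_0)=0$ for all $a\in A$, form the block consisting of the points

$$\omega_z=\omega_0+\sum_{a\in A}z_a\mathbf 1_{V_a},\qquad z\in\{0,\dots,M-1\}^A.$$

For $a\in A$ we have $y_a(\omega_z)=y_a(\omega_0)+z_aW$, so $x_a(\omega_z)=z_a$. Every $\omega\in\Omega$ has exactly one such representation: take $z_a=x_a(\omega)$ and subtract. So the blocks partition $\Omega$, and (a) holds.

For $i\notin A$, passing from $\omega_0$ to $\omega_z$ adds to $y_i$ the integer $\sum_a z_a|V_a\cap U_i|$, which lies in $[0,W]$. Hence $x_i(\omega_z)\in\{x_i(\omega_0),x_i(\omega_0)+1\}$, which gives (b). ∎

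The second lemma is a standard type of quadrature formula.

**Lemma 4.** Let $r\ge3$ and $K=9r^4$. There is a list $\xi_1,\dots,\xi_N$ of points of the grid $\{1/K,2/K,\dots,1\}$, with repetitions allowed and $\log N=O(r^2\log r)$, such that

$$\frac1N\sum_{\nu=1}^N f(\xi_\nu)=\int_0^1 f(\xi)\,d\xi$$

for every real polynomial $f$ of degree at most $r$.

*Proof.* We seek weights $w_1,\dots,w_K\ge0$ with $\sum_u w_u(u/K)^m=1/(m+1)$ for $0\le m\le r$. By Farkas' lemma, they exist if every polynomial $f$ of degree at most $r$ that is nonnegative on the grid has a nonnegative integral.

Take such an $f\neq0$ and normalize it so that $\max_{[0,1]}|f|=1$. Markov's inequality for polynomials gives $|f'|\le2r^2$ on $[0,1]$. Thus $f\ge-2r^2/K>-1$ on $[0,1]$, so $f$ attains the value $1$. By the derivative bound, the positive part of $f$ has integral at least $1/(4r^2)$. Therefore

$$\int_0^1 f\ \ge\ \frac1{4r^2}-\frac{2}{9r^2}>0.$$

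Now take a basic feasible solution $(w_u)$. After clearing denominators, the system has $r+1$ equations with integer coefficients at most $(r+1)K^r$. By Cramer's rule, the weights have a common denominator $N$ with $\log N=O(r^2\log r)$. List each point $u/K$ exactly $Nw_u$ times. ∎

## 3. The construction

The hypothesis $k<d\le n-2$ says that $2\le s\le r-1$. In particular $r\ge3$.

### Thresholds

Take the list from Lemma 4, and write $\mathbb E$ for the average over $\nu\in[N]$. Set

$$\beta=\frac1s,\qquad h=\frac1{8r^3},\qquad \rho=\beta-\frac h2,$$

$$b_\nu=\rho+h\xi_\nu,\qquad a_\nu=b_\nu-rh(1-\xi_\nu).$$

With $\varepsilon=rh=1/(8r^2)$, we have

$$\frac1r\le\rho<\frac12,\qquad b_\nu>\rho,\qquad |a_\nu-\rho|\le\varepsilon,\qquad |b_\nu-\rho|\le\varepsilon. \tag{1}$$

Since $\mathbb E\,\xi_\nu=1/2$,

$$\mathbb E\, b_\nu=\beta,\qquad \mathbb E\, a_\nu=\beta-\frac{rh}2. \tag{2}$$

For every polynomial $\varphi$ of degree at most $r$,

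$$\mathbb E\big[r\varphi(b_\nu)-(b_\nu-a_\nu)\varphi'(b_\nu)\big]=r\varphi(\rho). \tag{3}$$

Indeed, by Lemma 4 the left side equals

$$r\int_0^1\big[\varphi(\rho+h\xi)-h(1-\xi)\varphi'(\rho+h\xi)\big]\,d\xi
=-r\Big[(1-\xi)\varphi(\rho+h\xi)\Big]_{0}^{1}=r\varphi(\rho).$$

Let $M=4sK/h=288\,s\,r^7$. The numbers $1,\beta,\rho,a_\nu,b_\nu$ all lie in $(0,1]$ and are integer multiples of $2/M$. For any such number $\alpha$, define the arc

$$I(\alpha)=\{-\alpha M/2,\dots,\alpha M/2-1\}\subseteq\mathbb Z_M.$$

It has $\alpha M$ elements, and

$$\alpha>\alpha'\quad\Longrightarrow\quad I(\alpha')+\{-1,0,1\}\subseteq I(\alpha). \tag{4}$$

Apply Lemma 3 with this $M$ and $t=2r$, and put $\ell=N|\Omega|$. Since $C=O(r^9)$,

$$\log\ell=O\big(r^{18}\log n\,(\log r+\log\log n)\big),$$

which is within the bound of Theorem 1.

### Helper sets

Let $g=n-d=r-s+1$, so $2\le g<r$. Partition $[n]$ into groups of size $g$ and a leftover set $Z$ with $|Z|<g$. Order each group cyclically. For $j\notin Z$, let $j^-$ be the predecessor of $j$ in its group. Since $g\ge2$, we have $j^-\ne j$.

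For $i\notin Z$, let $G_i$ be the group containing $i$. For $i\in Z$, let $G_i$ be any set of $g$ nodes containing $i$. The helper set of $i$ is $D_i=[n]\setminus G_i$, which has size $d$.

### Labels

Let $v(\alpha)\in\mathbb R^n$ be the vector equal to $\beta$ on $Z$ and to $\alpha$ elsewhere. Define the following vectors in $(0,1]^n$.

- $\theta^0=v(\rho)$.
- For $j\in[n]$ and $\nu\in[N]$, obtain $\theta^{j,\nu}$ from $v(b_\nu)$ by changing coordinate $j$ to $1$ and, if $j\notin Z$, changing coordinate $j^-$ to $a_\nu$.

For any of these vectors $\theta$ and any $\omega\in\Omega$, put

$$\Lambda(\theta,\omega)=\{i\in[n]: x_i(\omega)\in I(\theta_i)\}.$$

Index the $\ell$ symbols of each node by $[N]\times\Omega$. Symbol $(\nu,\omega)$ of node $j$ has *position* $\omega$ and *label* $\Lambda(\theta^{j,\nu},\omega)$. Since $I(1)=\mathbb Z_M$, every symbol of node $j$ has $j$ in its label.

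Index the $r\ell$ parity checks by $[rN]\times\Omega$. Check $(u,\omega)$ has position $\omega$ and label $\Lambda(\theta^0,\omega)$.

The rows of $H=[H_1\ \cdots\ H_n]$ are the checks, and its columns are the symbols. Call an entry *allowed* if the label of its check is contained in the label of its symbol. All other entries are zero.

We will choose the allowed entries so that the following submatrices are invertible.

- For each $F\subseteq[n]$ of size $r$, the matrix $H_F$ consists of all checks and all symbols of the nodes in $F$.
- For each node $i$, the matrix $H^{(i)}$ consists of the checks whose labels contain $i$, and those symbols of the nodes in $G_i$ whose labels contain $i$.

## 4. The perfect matchings

**Proposition 5.** Each $H_F$ and each $H^{(i)}$ is square, and its allowed entries contain a perfect matching between its rows and columns.

*Proof.* Put $(J,T)=(F,\emptyset)$ for $H_F$, and $(J,T)=(G_i,\{i\})$ for $H^{(i)}$. In both cases the submatrix selects the checks, and the symbols of nodes in $J$, whose labels contain $T$. Let

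$$A=Z\cup\{j^-:j\in J\setminus Z\},\qquad B=A\setminus T.$$

Then $|A|\le2r$. Also $T\subseteq A$: for $H^{(i)}$, either $i\in Z$, or $G_i$ is a group and $A=Z\cup G_i$. We find a perfect matching separately among the selected checks and symbols positioned in each $A$-block.

**Reduction to an inequality.** Fix an $A$-block. For $m\notin A$ and $j\in J$, we have $\theta^{j,\nu}_m\in\{b_\nu,1\}$, which exceeds $\theta^0_m=\rho$. By Lemma 3(b) and (4), if $m$ is in the label of a check in the block, then $m$ is in the label of every symbol of $J$ in the block. All selected labels contain $T$. So within the block, an entry is allowed exactly when the containment of labels holds after intersecting them with $B$. Call the intersection of a label with $B$ its *trace*.

For an upward-closed family $\mathcal U\subseteq2^B$, define

$$P(\theta)=\sum_{S\in\mathcal U}\ \prod_{m\in S}\theta_m\prod_{m\in B\setminus S}(1-\theta_m).$$

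This polynomial is affine in each coordinate. For $m\in B$,

$$\partial_mP(\theta)=\sum_{\substack{S\subseteq B\setminus\{m\}\\ S\notin\mathcal U,\ S\cup\{m\}\in\mathcal U}}\ \prod_{u\in S}\theta_u\prod_{u\in B\setminus(S\cup\{m\})}(1-\theta_u). \tag{5}$$

In particular, $P$ is nondecreasing in each coordinate on $[0,1]^n$.

Write $\theta_T=\prod_{m\in T}\theta_m$. By Lemma 3(a), the numbers of selected checks and selected symbols in the block with trace in $\mathcal U$ are, respectively,

$$NM^{|A|}\cdot r\,\theta^0_T\,P(\theta^0)\qquad\text{and}\qquad NM^{|A|}\cdot\sum_{j\in J}\mathbb E\big[\theta^{j,\nu}_T\,P(\theta^{j,\nu})\big].$$

Given a set of selected checks in the block, let $\mathcal U$ be the upward closure of their traces. Their neighbours in the block are exactly the selected symbols with trace in $\mathcal U$. By Hall's theorem, it therefore suffices to prove

$$\sum_{j\in J}\mathbb E\,\theta_T^{j,\nu}=r\,\theta^0_T, \tag{6}$$

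which says that the two sides have equal size, and

$$\sum_{j\in J}\mathbb E\big[\theta^{j,\nu}_T\,P(\theta^{j,\nu})\big]\ \ge\ r\,\theta^0_T\,P(\theta^0) \tag{7}$$

for every upward-closed $\mathcal U$.

**Case 1: $H_F$, or $H^{(i)}$ with $i\in Z$.** Here $\mu_j=\theta^{j,\nu}_T/\theta^0_T$ does not depend on $\nu$. For $H_F$, all $r$ values $\mu_j$ equal $1$. For $H^{(i)}$, we have $\mu_i=s$, and the other $g-1=r-s$ values equal $1$. In both situations $\sum_{j\in J}\mu_j=r$, which is (6), and $\mu_j=1$ for all $j\in J\setminus Z$.

The map $j\mapsto j^-$ is a bijection from $J\setminus Z$ onto $B\setminus Z$. So $\varphi(\alpha)=P(v(\alpha))$ has degree at most $r$, and

$$\varphi'(\alpha)=\sum_{j\in J\setminus Z}\partial_{j^-}P(v(\alpha)).$$

Raising coordinate $j$ to $1$ cannot decrease $P$, and $P$ is affine in coordinate $j^-$. Hence

$$P(\theta^{j,\nu})\ge
\begin{cases}
\varphi(b_\nu)-(b_\nu-a_\nu)\,\partial_{j^-}P(v(b_\nu)), & j\in J\setminus Z,\\[2pt]
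\varphi(b_\nu), & j\in J\cap Z.
\end{cases}$$

Multiply by $\mu_j$, sum over $j$, average over $\nu$, and apply (3):

$$\sum_{j\in J}\mu_j\,\mathbb E\,P(\theta^{j,\nu})\ \ge\ \mathbb E\big[r\varphi(b_\nu)-(b_\nu-a_\nu)\varphi'(b_\nu)\big]=r\varphi(\rho)=rP(\theta^0).$$

Multiplying by $\theta^0_T$ gives (7).

**Case 2: $H^{(i)}$ with $i\notin Z$.** Put $G'=G_i\setminus\{i\}$, so that $B=G'\cup Z$. The weight $\theta^{j,\nu}_T=\theta_i^{j,\nu}$ equals $1$ for $j=i$, equals $a_\nu$ for the successor of $i$, and equals $b_\nu$ for the other $g-2$ nodes of $G_i$. By (2),

$$\sum_{j\in G_i}\mathbb E\,\theta^{j,\nu}_i=1+(r-s)\beta-\frac{rh}2=r\rho,$$

which is (6).

Call a vector $\theta$ *near* if it equals $\beta$ on $Z$ and $|\theta_m-\rho|\le\varepsilon$ for all $m\in G'$. Compare a term of (5) at a near vector with the same term at $\theta^0$. At most $r$ factors change. By (1), each changes by a relative amount at most $\varepsilon/\rho\le1/(8r)$. So for every near $\theta$ and every $m\in G'$,

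$$\tfrac12\,\partial_mP(\theta^0)\le\partial_mP(\theta)\le2\,\partial_mP(\theta^0). \tag{8}$$

Let $\Delta=\sum_{m\in G'}\partial_mP(\theta^0)\ge0$. Integrating along the segment from $\theta^0$ to a near vector $\theta$ gives

$$P(\theta)\ge P(\theta^0)-2\varepsilon\Delta. \tag{9}$$

The vector $\theta^{i,\nu}$ is near, so (9) applies to it.

For $j\in G'$, let $\tilde\theta$ be $\theta^{j,\nu}$ with coordinate $j$ changed from $1$ to $\rho$. This vector is near. By (8), (9) and $1-\rho>1/2$,

$$P(\theta^{j,\nu})=P(\tilde\theta)+(1-\rho)\,\partial_jP(\tilde\theta)\ \ge\ P(\theta^0)-2\varepsilon\Delta+\tfrac14\,\partial_jP(\theta^0).$$

By (1), every weight $\theta_i^{j,\nu}$ is at least $\rho/2$. Using (6), we obtain

$$\sum_{j\in G_i}\mathbb E\big[\theta_i^{j,\nu}P(\theta^{j,\nu})\big]\ \ge\ r\rho\,P(\theta^0)+\rho\Delta\Big(\frac18-2r\varepsilon\Big).$$

Since $2r\varepsilon=1/(4r)<1/8$, this proves (7). ∎

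## 5. Proof of Theorem 1

**Choosing the entries.** We use the standard method of simultaneous matrix completion; compare [14]. Regard the allowed entries as distinct variables. There are $\binom nr+n<q$ submatrices to make invertible.

For each submatrix, store its own assignment of the variables under which it is invertible. Initially, this is the indicator of the perfect matching from Proposition 5.

Now process the variables one at a time. With the other variables at their stored values, each determinant is an affine function of the current variable. This function is nonzero at the stored value, so it has at most one root. Some element of $\mathbb F_q$ is therefore a root of none of these functions. Give the variable that value in all the stored assignments.

Invertibility is preserved at every step. At the end, all the assignments agree and define $H$.

**MDS property.** Every $H_F$ is invertible, so the code is MDS.

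**Repair.** Fix a node $i$, and consider the checks whose labels contain $i$. They involve only symbols whose labels contain $i$.

For a helper $j\in D_i$, the index $i$ is neither $j$ nor a predecessor $j^-$. So $\theta_i^{j,\nu}=v(b_\nu)_i$, and the symbols of $j$ whose labels contain $i$ occupy exactly the rows

$$X_i=\{(\nu,\omega):\ x_i(\omega)\in I(v(b_\nu)_i)\}.$$

This set does not depend on $j$. By Lemma 3(a) with $A=\{i\}$, the map $x_i$ is uniformly distributed on $\mathbb Z_M$. Since $v(b_\nu)_i$ is $b_\nu$ for $i\notin Z$ and $\beta$ for $i\in Z$, equation (2) gives $|X_i|=\beta\ell=\ell/s$.

Read the rows $X_i$ from the $d$ helpers and substitute them into these checks. The remaining unknowns have coefficient matrix $H^{(i)}$, which is invertible. They include every symbol of node $i$, so $c_i$ is recovered linearly. This proves part 1.

**Binary codes.** Let $\kappa=\lceil r\log n\rceil$ and $q=2^\kappa$. Then $q\ge n^r>\binom nr+n$. Take the code of part 1 and expand each symbol in a fixed basis of $\mathbb F_q$ over $\mathbb F_2$.

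The result is a binary MDS array code with $L=\kappa\ell$ bits per node. To repair a given node, every helper reads and sends the same $L/s$ bit positions. Encoding, decoding and repair are $\mathbb F_2$-linear, so they use only XORs. By the MDS property, any $k$ nodes can serve as the information columns.

The construction consists of a greedy search, a linear program, bipartite matchings and determinant evaluations. Each has size polynomial in $L$ and $n^r$, and so does their number. This proves part 2. ∎

## 6. Proof of Proposition 2

Each $X_i$ omits a fraction $1-1/s$ of the rows. By averaging, there is a row $u$ such that $S=\{i:u\notin X_i\}$ has size at least $(1-1/s)n$.

For $i\in S$, the repair of node $i$ reads nothing from row $u$. So the $|S|$ symbols $c_{i,u}$ with $i\in S$ are determined by the other $n\ell-|S|$ symbols of the codeword. The code has dimension $k\ell$, so $n\ell-|S|\ge k\ell$. Hence $r\ell\ge(1-1/s)n$. ∎

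For fixed $r$ and $k<d\le n-2$, the least sub-packetization of a binary MDS array code with uniform-access repair thus lies between $\Omega(n)$ and $n^{O(\log\log n)}$. We leave open whether it is polynomial.
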